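\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\E}{\mathsf E}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{The Optimal Rate of Locally Recoverable Codes with Recovering Sets on Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has locality $r$ and availability $t$ if each symbol can be computed from any one of $t$ disjoint sets of at most $r$ other symbols. Tamo and Barg bounded the rate of such a code by about $t^{-1/r}$. For large $t$ the best constructions, which repair symbols along lines of a finite affine space, are far from this bound. We determine the optimal exponent for all codes repaired in this way. The largest rate is $t^{-(1+o(1))\gamma}$, where $\gamma=\min\{1,\log u/\log(r+1)\}$, whenever $u=\log t/\log^2(r+1)\to\infty$. The upper bound assumes neither linearity nor symmetry and holds over every alphabet. We also prove a matching bound on the distance. In particular, a code that is locally corrected along lines with $(\log n)^c$ queries, $c\ge1$, has dimension at most $n^{1-1/c+o(1)}$, which Reed--Muller codes attain. For arbitrary recovering sets the exponent remains open.
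\end{abstract}

\section{Introduction}
In a storage system it is useful to have many independent ways of reading the same symbol, each of which involves few nodes. Let $\cC\subset Q^n$ be a code of size $|Q|^k\ge2$ and distance $d$ over a finite alphabet $Q$. The \emph{closure} $\Cl(S)$ of a set $S\subset[n]$ consists of the coordinates $i$ such that any two codewords that agree on $S$ also agree at $i$. A set $R\subset[n]\setminus\{i\}$ is a \emph{recovering set} for $i$ if $i\in\Cl(R)$. We call $\cC$ an $(n,k,r,t)$ locally recoverable (LRC) code if every coordinate has $t$ pairwise disjoint recovering sets of size at most $r$. Logarithms are natural unless a base is shown.

The basic problem is to find how fast the rate must fall as $t$ grows. Tamo and Barg proved the following bounds.

\begin{theorem}[\cite{TB}]\label{thm:TB}
Every $(n,k,r,t)$ LRC code satisfies
\begin{equation}\label{eq:TB}
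\frac kn\le\prod_{i=1}^t\Big(1+\frac1{ir}\Big)^{-1}\le(t+1)^{-1/r}
\end{equation}
and $d\le n-\sum_{i=0}^t\lfloor (k-1)/r^i\rfloor$.
\end{theorem}

Codes of rate $r/(r+t)$ exist for all $r$ and $t$ \cite{WZL}. When $t$ is much larger than $r$, better rates are given by Reed--Muller codes, lifted codes \cite{GKS} and multiplicity codes \cite{KSY}, but their exponents are much larger than $1/r$. For $t$ of order $n/r$ this is the well-known gap for locally correctable codes (LCCs) \cite{KT,Y}. There the exponent $1/r$ has been roughly doubled for small alphabets \cite{KdW}, and nearly tight bounds are known for binary linear codes with $r=3$ \cite{KM,AG}.

The three polynomial constructions all repair a symbol by reading one or several lines through it. We study every code with this property.

\smallskip\noindent\textsc{Definition:}
Let $q$ be a prime power and let $j,N\ge1$ be integers with $N(q^j-1)\le r$. The code $\cC$ has \emph{$(r,t)$ flat repair} of type $(q,j,N)$ if, for some $M$, there is a map $p:[n]\to\ff_q^M$ with the following property. Each $i\in[n]$ has $t_i\ge t$ affine subspaces $F_{i,l}\ni p(i)$ of dimension $j$ and sets $R_{i,l}\subset[n]$ of size at most $r$, $l\in[t_i]$, such that
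\begin{enumerate}
\item[(i)] $F_{i,l}\cap F_{i,l'}=\{p(i)\}$ for $l\ne l'$;
\item[(ii)] $p(R_{i,l})\subset F_{i,l}\setminus\{p(i)\}$;
\item[(iii)] for independent uniform $l_1,\dots,l_N\in[t_i]$, the union $R_{i,l_1}\cup\dots\cup R_{i,l_N}$ is a recovering set for $i$ with probability at least $1/2$.
\end{enumerate}
If this holds with $j=1$ and some $q,N$, then $\cC$ has \emph{$(r,t)$ line repair}.
\smallskip

The simplest case is $N=1$, with each of $t$ recovering sets lying on its own line. Multiplicity codes need $N>1$. The map $p$ need not be injective or surjective, and the flats and the repair functions may vary arbitrarily with $i$. The alphabet is unrelated to $\ff_q$.

\begin{theorem}\label{thm:main}
Let $\cC$ have $(r,t)$ flat repair of type $(q,j,N)$. For integers $h,m\ge1$ put
\begin{equation}\label{eq:par}
B=(2hr)^{3h},\quad
\alpha=\frac1q+\min\Big\{\frac3{h+3},\,e^{-h/(3q)}\Big\}.
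\end{equation}
If $t\ge16B^2q^{jm}$, then
\begin{equation}\label{eq:rate}
\frac kn\le 2B\alpha^m.
\end{equation}
If $\theta^jt\ge16B^2q^{jm}$, where $\theta=(n-d+1)/n$, then
\begin{equation}\label{eq:dist}
d\le n+1-\frac{k}{16qB\alpha^m}.
\end{equation}
\end{theorem}

For line repair both bounds have the correct exponent.

\begin{theorem}\label{thm:sharp}
Let $t\to\infty$, let $r=r(t)\ge1$, and put
$$
u=\frac{\log t}{\log^2(r+1)},\qquad
\gamma=\min\Big\{1,\frac{\log u}{\log(r+1)}\Big\}.
$$
Suppose that $u\to\infty$.

(a) Every code with $(r,t)$ line repair satisfies
$$k/n\le t^{-(1-o(1))\gamma}.$$
If $n-d+1\ge nt^{-o(1)}$, the same bound holds for $k/(n-d+1)$.

(b) There are binary linear $(n,k,r,t)$ LRC codes with $(r,t)$ line repair and
$$k/n\ge t^{-(1+o(1))\gamma}.$$
Over larger alphabets, for a suitable $n$ and every $z\in[n]$, there are $(n,k,r,t)$ LRC codes with $(r,t)$ line repair, $d\ge n-z+1$ and $k\ge z\,t^{-(1+o(1))\gamma}$.
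\end{theorem}

\noindent\textsc{Remarks:}

\noindent1. \textsc{On the exponent.} For $r\le(\log t)^{1+o(1)}$ the optimal rate is $t^{-1+o(1)}$, so line repair gains no power of $t$ over replication. For $r=(\log t)^{c+o(1)}$, $c>1$, it is $t^{-1/c+o(1)}$. In the latter range the upper bounds in \eqref{eq:TB} tend to $1$.

\smallskip\noindent2. \textsc{On locally correctable codes.} Consider a code of length $n=q^M$ whose corrector reads independent uniform lines through the target, makes at most $r$ queries in all, and never errs on a codeword. It has line repair with $t=(n-1)/(q-1)$. For $r\le(\log n)^c$, $c\ge1$, we obtain
$$k\le n^{1-1/c+o(1)}.$$
This is the classical tradeoff of Reed--Muller codes \cite{Y}. Hence no choice of code or alphabet gives such a corrector almost linear length with polylogarithmically many queries, or polynomial length with $O(\log n)$ queries.

\smallskip\noindent3. \textsc{On other geometries.} Taking $h=9$ in \eqref{eq:rate} gives $\alpha\le3/4$. Thus flat repair of any type implies
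$$k/n\le(r+1)^{O(1)}\,t^{-\Omega(1/\log(r+1))}$$
with absolute constants. This covers recovering sets given by cosets of additive subgroups, as in \cite{TB2}. Theorem~\ref{thm:aff} below proves \eqref{eq:rate} for affine-invariant codes, whatever the shape of their recovering sets. The closest earlier results concern affine-invariant codes of constant locality, either linear \cite{BS} or over a fixed alphabet \cite{BG}. They are sharper for constant $r$, while ours allows $r$, $q$ and the alphabet to grow.

\smallskip\noindent4. \textsc{On the method.} As in \cite{TB}, we find a small random set of coordinates that determines the others. Small Kakeya sets are obtained by choosing lines separately in each coordinate, so that a constant factor is saved in each dimension \cite{SS,KLSS}. We make such a choice at random and iterate it $h$ times. The resulting maps coalesce, as in the Wright--Fisher model \cite{K}, and the saving per dimension grows to order $\min\{h,q\}$. A random projection transfers the argument to arbitrary families of flats.

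\smallskip\noindent5. \textsc{On what is not proved.} We do not improve \eqref{eq:TB} for arbitrary recovering sets. Some hypothesis is needed for an argument of this kind: by \cite{DGGW}, deducing a small determining set from the recovering sets alone cannot in general give an exponent above $1/(r-1)$.

\section{An Upper Bound on the Rate}
\subsection{The recovering tree}
Fix $\cC,h,m$ as in Theorem~\ref{thm:main}. Both bounds rest on the next lemma. The bound on the rate uses only the case $m_0=0$.

\begin{lemma}\label{lem:main}
Let $m_0\ge0$ be an integer with $t\ge16B^2q^{j(m+m_0)}$. There are a random set $S\subset[n]$ and events $\cE_1,\dots,\cE_n$, each of probability $q^{-m_0}$, such that for every $i$
\begin{align}
\E(|S|\mid\cE_i)&\le B\alpha^mq^{-m_0}n,\label{eq:small}\\
\Pr(i\in\Cl(S)\mid\cE_i)&\ge1/2.\label{eq:half}
\end{align}
\end{lemma}

Put $m'=m+m_0$. For each flat fix an $M\times j$ matrix $L_{i,l}$ of rank $j$ such that
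$$F_{i,l}=\{p(i)+L_{i,l}\lambda:\lambda\in\ff_q^j\}.$$
For $A\in\ff_q^{m'\times M}$, let $\Delta(i,A)$ be the total variation distance between the law of $AL_{i,l}$, for uniform $l\in[t_i]$, and the uniform law on $\ff_q^{m'\times j}$.

We use two standard estimates, proved at the end of this section. The second is a form of the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:maps}
The image of a composition of $h$ independent uniformly random maps $\ff_q\to\ff_q$ has expected size at most $q\alpha$.
\end{lemma}

\begin{lemma}\label{lem:hash}
For uniform $A$ and every $i$,
$$\E\Delta(i,A)\le\tfrac12\sqrt{q^{jm'}/t}.$$
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:main}]
Put $K=8h^2r$ and
$$\Omega=[KN]\times[r]\times(\ff_q^j\setminus\{0\}).$$
Then $|\Omega|\le Kr^2\le(2hr)^3$. Also $\log_2(2hr)\le hr$, so $\log_2(4B)\le2+3h^2r\le K$. Therefore
\begin{equation}\label{eq:count}
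|\Omega|^h\le B,\qquad B2^{-K}\le1/4.
\end{equation}

\emph{The random set.} For every word $w$ over $\Omega$ of length less than $h$, every $\kappa\in[KN]$ and every $s\in[m']$, choose independently a function
$$T_{w,\kappa,s}:\ff_q\to\ff_q^{1\times j}.$$
It is uniform among all functions if $s\le m$, and uniform among the constant functions if $s>m$. For $y\in\ff_q^{m'}$, let $P_{w,\kappa}(y)$ be the $m'\times j$ matrix whose row $s$ is $T_{w,\kappa,s}(y_s)$. For each fixed $y$ this matrix is uniform.

Starting from the empty word, define subsets of $\ff_q^{m'}$ by
\begin{align*}
Y_\emptyset&=\ff_q^m\times\{0\}^{m_0},\\
Y_{w(\kappa,\nu,\lambda)}&=\{y+P_{w,\kappa}(y)\lambda:\ y\in Y_w\}.
\end{align*}
Independently, choose uniform $A\in\ff_q^{m'\times M}$ and $b\in\ff_q^{m'}$, and write $\pi(c)=Ap(c)+b$. Put
$$S=\Big\{c\in[n]:\ \pi(c)\in\bigcup_{w\in\Omega^h}Y_w\Big\},$$
and let $\cE_i$ be the event $\pi(i)\in Y_\emptyset$. This event has probability $q^{-m_0}$ for every value of $A$. In particular, $A$ remains uniform when we condition on it.

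\emph{The size of $S$.} The map $y\mapsto y+P_{w,\kappa}(y)\lambda$ acts on each entry of $y$ separately. Since $\lambda\ne0$, it acts on each of the first $m$ entries by a uniformly random map, and on each of the others by a uniformly random translation. These maps are independent for distinct entries and for distinct prefixes of a word. Thus for $w\in\Omega^h$ we have $Y_w=Y'_w\times\{z_w\}$, where $z_w\in\ff_q^{m_0}$ is uniform and $Y'_w$ is a product of $m$ independent sets. By Lemma~\ref{lem:maps}, $\E|Y'_w|\le(q\alpha)^m$.

The objects $Y'_w$, $z_w$ and $(A,b)$ are independent. Given $\cE_i$, the first $m$ entries of $\pi(c)$ are still uniform. Hence
$$\Pr(\pi(c)\in Y_w\mid\cE_i)\le\alpha^mq^{-m_0}.$$
Summing over $c$ and $w$ proves \eqref{eq:small}.

\emph{The tree.} For every $c$ and $A$, fix a coupling of a uniform matrix $P\in\ff_q^{m'\times j}$ with a uniform index $l\in[t_c]$ such that
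$$\Pr(AL_{c,l}\ne P)=\Delta(c,A).$$

Fix $i$. We grow a tree in breadth-first order. Its nodes are pairs $(w,c)$ of a word and a coordinate, and its root is $(\emptyset,i)$. Call a node \emph{inner} if its word has length less than $h$. At an inner node $(w,c)$ we make one \emph{draw} for each $\kappa\in[KN]$. Namely, set $P=P_{w,\kappa}(\pi(c))$ and, using fresh randomness, sample $l$ from its conditional law given $P$ in the coupling for $(c,A)$. The $\nu$-th element $c'$ of $R_{c,l}$ satisfies
$$p(c')=p(c)+L_{c,l}\lambda$$
for a unique $\lambda\ne0$, by (ii). For each such element add the child $(w(\kappa,\nu,\lambda),c')$.

Distinct nodes have distinct words, so the functions $T_{w,\kappa,s}$ used in a draw have not been inspected earlier. Given $A$, $b$ and all earlier draws, the matrix $P$ is therefore uniform, and so is $l$. The tree is determined by the drawn indices. It follows that \emph{the tree is independent of $(A,b)$}.

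Call a draw a \emph{mismatch} if $AL_{c,l}\ne P$. Say that an inner node $(w,c)$ \emph{fails} if the coordinates of its children do not form a recovering set for $c$. From now on, probabilities are conditional on $\cE_i$.

By \eqref{eq:count} there are at most $B$ inner nodes, and at most $\sum_{e=1}^h|\Omega|^e\le2B$ draws. Whether the $g$-th draw takes place, and at which coordinate, is independent of $A$. By Lemma~\ref{lem:hash}, the probability of at least one mismatch is therefore at most
$$2B\cdot\tfrac12\sqrt{q^{jm'}/t}\le1/4.$$
The draws at an inner node form $K$ independent $N$-tuples of uniform indices. By (iii) the node fails with probability at most $2^{-K}$. So the probability that some node fails is at most $1/4$.

Suppose that there is no mismatch and no failure. Then each child satisfies
$$\pi(c')=\pi(c)+AL_{c,l}\lambda=\pi(c)+P_{w,\kappa}(\pi(c))\lambda.$$
As $\pi(i)\in Y_\emptyset$, induction gives $\pi(c)\in Y_w$ at every node $(w,c)$. Thus all coordinates at depth $h$ lie in $S$. The symbol at every inner node is determined by the symbols at its children, so $i\in\Cl(S)$. This proves \eqref{eq:half}.
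\end{IEEEproof}

\subsection{Proof of the bound on the rate \eqref{eq:rate}}\label{sec:rate}
Let $X$ be a uniform codeword, and take entropies to the base $|Q|$. For any fixed $S$, the chain rule gives
\begin{align*}
k&=H(X_S)+\sum_{i=1}^nH(X_i\mid X_S,X_1,\dots,X_{i-1})\\
&\le|S|+\sum_{i\notin\Cl(S)}H(X_i\mid X_1,\dots,X_{i-1}).
\end{align*}
The terms of the last sum do not depend on $S$, and over all $i\in[n]$ they add up to $k$. Averaging over the set $S$ of Lemma~\ref{lem:main} with $m_0=0$, we obtain $k\le B\alpha^mn+k/2$.\hfill$\blacksquare$

\smallskip
Symmetry can take the place of the hypothesis on flats. The next theorem applies to every code of locality $r$ that is invariant under the affine group, even if the group also permutes the alphabet at each coordinate.

\begin{theorem}\label{thm:aff}
Let the coordinates of $\cC$ be the points of $\ff_q^m$. Suppose that $\Lambda\subset\ff_q^m\setminus\{0\}$, $1\le|\Lambda|\le r$, and that $a+P\Lambda$ is a recovering set for $a$ for every point $a$ and every invertible matrix $P$. Then $k/n\le2B\alpha^m$ for every $h\ge3$, with $B,\alpha$ as in \eqref{eq:par}.
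\end{theorem}

\begin{IEEEproof}
Construct $Y_w$ and $S$ as above with $j=m$, $m_0=0$, $\pi$ the identity, and $\Omega=[3K]\times\Lambda$. Since $|\Omega|\le24h^2r^2\le(2hr)^3$, we still have \eqref{eq:count}, and $\E|S|\le B\alpha^mn$.

Give an inner node $(w,c)$ the children $(w(\kappa,\lambda),\,c+P_{w,\kappa}(c)\lambda)$ for $(\kappa,\lambda)\in\Omega$. All coordinates at depth $h$ then lie in $S$. The $3K$ matrices at a node are independent and uniform, and each is invertible with probability $\prod_{e=1}^m(1-q^{-e})>1/4$. So the node fails with probability at most $(3/4)^{3K}<2^{-K}$. Hence \eqref{eq:half} holds, and the entropy argument applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:maps}]
By the Bonferroni inequalities, a random map sends a set of size $y$, $1\le y\le q$, to a set of expected size
$$q\Big(1-\Big(1-\frac1q\Big)^y\Big)\le y-\frac{\binom y2}{q}+\frac{\binom y3}{q^2}\le y-\frac{y(y-1)}{3q}.$$
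Let $1+x_g$ be the expected size of the image after $g$ maps, so that $0<x_g<q$. Jensen's inequality gives
$$x_{g+1}\le x_g\Big(1-\frac{x_g+1}{3q}\Big).$$
This implies both $x_{g+1}\le x_ge^{-1/(3q)}$ and $1/x_{g+1}\ge1/x_g+1/(3q)$. Hence $x_h\le qe^{-h/(3q)}$ and $x_h\le3q/(h+3)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:hash}]
For $l\ne l'$ the $2j$ columns of $L_{i,l}$ and $L_{i,l'}$ are linearly independent, by (i). So $AL_{i,l}$ and $AL_{i,l'}$ are independent and uniform. If $\mu_A$ is the law of $AL_{i,l}$ for fixed $A$ and uniform $l$, it follows that
$$\E\sum_P\big(\mu_A(P)-q^{-jm'}\big)^2=\E\sum_P\mu_A(P)^2-q^{-jm'}\le\frac1t.$$
The Cauchy--Schwarz inequality completes the proof.
\end{IEEEproof}

\section{An Upper Bound on the Minimum Distance: Proof of \eqref{eq:dist}}
We must show that $k\le16qB\alpha^m\theta n$. For $\theta>1/4$ this follows from \eqref{eq:rate}. Otherwise let $m_0\ge0$ be the integer such that
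$$4\theta\le q^{-m_0}<4q\theta.$$
Then $t\ge16B^2q^{jm}\theta^{-j}\ge16B^2q^{j(m+m_0)}$, so Lemma~\ref{lem:main} applies.

Suppose that $k>16qB\alpha^m\theta n$. Then $k>4B\alpha^mq^{-m_0}n$, and \eqref{eq:small} and Markov's inequality give $\Pr(|S|\ge k\mid\cE_i)\le1/4$. Together with \eqref{eq:half} this yields
$$\Pr\big(i\in\Cl(S),\ |S|<k\big)\ge q^{-m_0}/4\ge\theta$$
for every $i$. Summing over $i$, we find a set $S$ with $|S|<k$ and $|\Cl(S)|\ge\theta n=n-d+1$. Since $|Q|^{|S|}<|\cC|$, two distinct codewords agree on $S$. They agree on $\Cl(S)$ as well, so their distance is at most $d-1$, a contradiction.\hfill$\blacksquare$

\section{The Optimal Exponent: Proof of Theorem~\ref{thm:sharp}}
Write $\ell=\log(r+1)\ge\log2$. Then
\begin{equation}\label{eq:scale}
\log t=u\ell^2,\qquad \gamma\log t=u\ell\min\{\ell,\log u\}.
\end{equation}
In particular, a quantity that is $o(u\ell)$ is $o(\gamma\log t)$.

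\subsection{The upper bounds}
Let the code have type $(q,1,N)$, so that $\log q\le\ell$. Put $\tau=t$ for the first claim of (a) and $\tau=\theta t$ for the second. In both cases $\log\tau=(1-o(1))\log t$. Take
$$h=\Big\lceil\frac u{\log^2u}\Big\rceil,\qquad m=\Big\lfloor\frac{\log(\tau/(16B^2))}{\log q}\Big\rfloor.$$
Then $\log(16qB)=O(u\ell/\log u)=o(u\ell)$. Since $\log t/\log q\ge u\ell\to\infty$, we have $m=(1-o(1))\log t/\log q\ge1$.

If $q\le\sqrt h$, then $\alpha\le(1+3/\sqrt h)/q$. If $q>\sqrt h$, then $\alpha\le4/\min\{q,h\}$, and this minimum tends to infinity. So, uniformly in $q$,
$$\log(1/\alpha)\ge(1-o(1))\min\{\log q,\log h\}.$$
As $\log h=(1-o(1))\log u$ and $\log q\le\ell$, we obtain
$$m\log(1/\alpha)\ge(1-o(1))\gamma\log t.$$
Part (a) now follows from \eqref{eq:rate} and \eqref{eq:dist}.

\subsection{Codes that attain the bounds}
If $\log u\ge\ell$, then $\gamma=1$. Take the binary repetition code on the points of $\ff_2^M$, where $t<2^M\le2t$. It has line repair of type $(2,1,1)$ and rate at least $1/(2t)$.

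Now let $\log u<\ell$, so that $\ell\to\infty$. We use the multiplicity codes of Kopparty, Saraf and Yekhanin \cite{KSY}. Only the choice of parameters is ours, and we recall the analysis for completeness.

Let $q\ge2s$. A message is a polynomial $f\in\ff_q[x_1,\dots,x_m]$ of degree less than $s(q-1)$. Its symbol at $a\in\ff_q^m$ is the part of $f(a+x)$ of degree less than $s$ in $x$. Symbols lie in a space of dimension $D=\binom{m+s-1}{m}$. A nonzero polynomial that vanishes to order $s$ at every point of $\ff_q^m$ has degree at least $sq$ \cite{DKSS}. So the encoding is injective, and the rate is
\begin{equation}\label{eq:mult}
\rho=\prod_{e=1}^m\frac{s(q-1)-1+e}{q(s-1+e)}\ge\Big(2+\frac{2m}s\Big)^{-m}.
\end{equation}

\begin{lemma}\label{lem:mult}
If $N\ge4D$, then with probability at least $1/2$ the symbol at $a$ is determined by the other symbols on $N$ independent uniform lines through $a$.
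\end{lemma}

\begin{IEEEproof}
Write the symbol at $a$ as $G=\sum_{e<s}G_e$, with $G_e$ homogeneous of degree $e$. The other symbols on the line in direction $v$ give $f(a+\lambda v)$ modulo $(\lambda-\lambda_0)^s$ for every $\lambda_0\ne0$. They therefore give this polynomial in $\lambda$, and with it all the values $G_e(v)$.

Let $W$ be the space of those $G$ whose components all vanish in the directions drawn so far. If $W\ne0$, choose a nonzero component of one of its elements. By the Schwartz--Zippel lemma, it vanishes in a random direction with probability at most $s/q\le1/2$. So each line lowers $\dim W$ with probability at least $1/2$. The expected number of lines needed to reach $W=0$ is at most $2D$, and Markov's inequality proves the claim.
\end{IEEEproof}

Put
$$s=\Big\lceil\frac\ell{\log^2u}\Big\rceil,\quad \bar m=\lceil2u\ell\rceil,\quad \bar D=\binom{\bar m+s-1}{\bar m},$$
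and $N=4\bar D$. For large $u$ we have $\bar m/s\le3u\log^2u$. If $s=1$, then $\bar D=1$. Otherwise $s\le2\ell/\log^2u$, and
$$\log\bar D\le s\big(1+\log(1+\bar m/s)\big)=O(\ell/\log u).$$
In both cases $\log\bar D=o(\ell)$.

Let $q$ be the largest power of $2$ such that
\begin{equation}\label{eq:q}
N\bar Dq\log_2q\le r,
\end{equation}
and let $m$ be the least integer with $q^{m-1}\ge2Nt$. Then $\log q=(1-o(1))\ell$ and $m=(1+o(1))u\ell$. For large $u$ it follows that $q\ge2s$, $m\le\bar m$ and $D\le\bar D$. By Lemma~\ref{lem:mult} the code has $(r,t)$ line repair.

Each point lies on at least $2Nt$ lines. Choose at random $2t$ disjoint groups of $N$ of them. A uniform $N$-subset can be coupled to contain $N$ independent uniform lines, so each group recovers the symbol with probability at least $1/2$. Some choice therefore gives $t$ disjoint recovering sets. By \eqref{eq:mult} and \eqref{eq:scale},
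$$\log(1/\rho)\le m\log(2+6u\log^2u)=(1+o(1))\gamma\log t.$$

Write each symbol as $D\log_2q$ bits, and let $p$ send these bits to the point of the symbol. This gives a binary linear code of the same rate. By \eqref{eq:q} its recovering sets have at most $r$ bits. The first claim of (b) follows.

\smallskip
For the second claim, return to the multiplicity code before it is split into bits, or to the repetition code, for which $D=1$. It is a translation-invariant linear subspace of $(\ff_q^D)^n$ of dimension $k_0=\rho Dn$. The $n$ translates of a set $Z$ of $z$ coordinates cover each coordinate $z$ times. By Shearer's inequality, the restriction of the code to $Z$ has dimension at least $zk_0/n$.

Interleave $n$ copies of the code and extend the scalars to a large finite field. Symbols now have dimension $Dn$. For each $Z$, the codewords that vanish on $Z$ form a subspace of codimension at least $zk_0$. Over a large enough field, some subcode of dimension $zk_0$ meets each of these finitely many subspaces only in $0$. This subcode keeps all the recovering sets, and it has $d\ge n-z+1$ and $k=zk_0/(Dn)=\rho z$.\hfill$\blacksquare$

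\end{document}
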